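\documentclass[leqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{Cor*}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\bMob}{\mathrm{bMob}}
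\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Base loci on hyper-K\"ahler manifolds without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denisi and R\'ios Ortiz described the asymptotic base loci of big divisors on a projective hyper-K\"ahler manifold, and computed the duals of its cones of $k$-ample divisors. We give a simpler proof of both theorems, in which no minimal model program is run. The three base loci are read off from the cone spanned by the divisors that miss a given point. The birational models we need come from Huybrechts' description of the birational K\"ahler cone and the classical bound on the length of extremal rays.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective hyper-K\"ahler (HK) manifold of dimension $2n$. This means that $X$ is simply connected and that its holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. For divisors on $X$, the Beauville--Bogomolov--Fujiki (BBF) form $q$ plays the role of the intersection form of a surface. In particular, it governs the divisorial Zariski decomposition $D=P(D)+N(D)$ of a big divisor $D$.

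The failure of $D$ to be nef, semiample or ample is measured by its restricted, stable and augmented base loci $\B_-(D)\subset\B(D)\subset\B_+(D)$ (cf.\ \cite{ELMNP06}). On surfaces, Bauer, K\"uronya and Szemberg \cite{BKS} studied these loci through the Zariski decomposition. Takayama \cite{Tak} proved that their components are uniruled when the canonical class is trivial, and Boucksom, Broustet and Pacienza \cite{BBP} extended this to adjoint $\R$-divisors. For HK manifolds, Denisi and R\'ios Ortiz \cite{DRO} obtained two much more precise results, which we reprove here. We need some terminology for the first one.

A \emph{model} of $X$ is a birational map $f\colon X\dashrightarrow X'$ to a projective HK manifold. We identify divisor classes on $X$ and $X'$ through $f$. If a subvariety $V$ is not contained in the indeterminacy locus $\Ind(f)$, its strict transform is denoted by $V'$. A curve $C\not\subset\Ind(f)$ is \emph{contractible on $X'$} if $C'$ lies on a contractible extremal face of $\overline{\NE(X')}$. A big divisor $D$ is \emph{unstable} if $\B_-(D)\neq\B_+(D)$. For integral divisors $D$ and $A$, with $D$ big and $A$ ample, $\lambda\in\R$ is a \emph{destabilizing number} if $\B_+(D-\alpha A)\subsetneq\B_+(D-\beta A)$ whenever $\alpha<\lambda<\beta$ and $\alpha,\beta\in\Q$. A prime divisor $E$ is \emph{exceptional} if $q(E)<0$.

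\begin{maintheorem}[Denisi--R\'ios Ortiz]\label{ThmA}
Let $D$ be a big $\R$-divisor on a projective HK manifold $X$ of dimension $2n$.
\begin{enumerate}
\item We have $\B_-(D)=\B(D)$. Each irreducible component of this locus, and of $\B_+(D)$, is algebraically coisotropic, hence of dimension at least $n$.
\item A prime divisor $E$ is a component of $\B_+(D)$ if and only if $q(P(D),E)=0$, and it is then exceptional. Each component of $\B_+(D)$ is covered by rational curves $C$ which, on some model, are contractible and satisfy $P(D)\cdot C'\leq0$.
\item A prime divisor is a component of $\B_-(D)$ if and only if it is a component of $N(D)$. Each remaining component of $\B_-(D)$ is covered by rational curves $C$ which, on some model, are contractible and satisfy $P(D)\cdot C'<0$.
\item The divisor $P(D)$ is unstable if and only if there are a model $f\colon X\dashrightarrow X'$ on which $P(D)$ is nef and a contractible rational curve $C\subset\B_+(P(D))$, with $C\not\subset\Ind(f)$ and $P(D)\cdot C'=0$. Moreover, every destabilizing number $\lambda$ with $D-\lambda A$ big is rational.
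\end{enumerate}
\end{maintheorem}

The indeterminacy locus of a model is an augmented base locus (Lemma \ref{lem:models}), so one also recovers the following consequence, drawn in \cite{DRO}.

\begin{Cor*}
For every model $f$, the components of $\Ind(f)$ are algebraically coisotropic.
\end{Cor*}

\begin{Rem*}
The bigness of $D-\lambda A$ in item (4) is left implicit in the introduction of \cite{DRO} and is stated in \cite[Proposition 3.3]{DRO}. It is necessary, as pointed out there (see also Example \ref{ex:irrational}).
\end{Rem*}

The second result concerns the convex cone $\Amp_k(X)$ of classes $D$ with $\dim\B_+(D)<k$. Payne \cite{Pay} proved for toric varieties that its closure is dual to the cone $\bMob_k(X)$ of birationally $k$-mobile curves (Definition \ref{def:bmob}), and asked for which other varieties this holds. Choi \cite{Choi} treated Mori dream spaces and varieties of Fano type. The HK case is due to \cite{DRO}, and an analogue for Enriques manifolds is given in \cite{DRTX}.

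\begin{maintheorem}[Denisi--R\'ios Ortiz]\label{ThmB}
For $1\leq k\leq2n$ we have $\overline{\Amp_k(X)}=\bMob_k(X)^\vee$. For $k\leq n$ this cone is $\Nef(X)=\overline{\NE(X)}^\vee$.
\end{maintheorem}

The proofs in \cite{DRO} run a log minimal model program for $P(D)$. This requires flips to exist, to stay smooth and to terminate (cf.\ \cite{BCHM,MZ}), and the base loci are followed through every flip as in \cite{BBP}. Divisorial components are handled with restricted volumes \cite{ELMNP09}. Coisotropy is obtained on a model from \cite{BL}, and is brought back to $X$ by a degeneration argument and Voisin's theorem on orbits of zero-cycles \cite{Voi}. The duality further uses \cite{BDPP} and results of Druel and Markman on exceptional divisors.

We need none of these results. Our proof rests on three observations.
\begin{itemize}
\item A point $x$ lies outside $\B(D)$, $\B_+(D)$ or $\B_-(D)$ exactly when $D$ lies in a certain convex cone $\Eff_x$, in its interior, or in its closure. This cone is the same on every model defined at $x$. Changing the model therefore costs nothing, and the passage from $D$ to $P(D)$ is linear algebra.
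\item For a big movable class $L$, the curves that could prevent $L$ from being nef on a nearby model have only finitely many possible classes. Hence a theorem of Huybrechts yields at once a model on which $L$ is nef.
\item Given $V\subset\B_+(L)$, we add to $L$ the largest multiple of an ample class for which $V$ stays in the augmented base locus. A single contraction of a single model then exhibits $V$ inside an exceptional locus.
\end{itemize}
Huybrechts' theorem is a deep input, but it says nothing about base loci, and it already underlies the description of the movable cone used in \cite{DRO}. The other inputs are the Zariski decomposition, the cone and base point free theorems, and classical facts on rational curves.

Several ideas below come from earlier work. The cones $\Eff_x$ are pointwise versions of cones used by Payne \cite{Pay} and Lehmann \cite[Definition 2.6]{Leh}. The finiteness argument adapts Shokurov's use of the length of extremal rays (cf.\ \cite[Section 3]{Bir}), the difference being that here the variety is allowed to vary. Thresholds in an ample direction appear in \cite{Tak,BBP,Choi}. The dimension count in Proposition \ref{prop:coiso} is not new: it goes back to Wierzba \cite{Wie}, and appears in \cite[Theorem 4.4]{AV} and \cite{BL}. We give it in full.

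\subsection*{Organization of the paper}
\begin{enumerate}
\item Section \ref{sec:prelim} states the results that we quote and introduces the cones $\Eff_x$.
\item Section \ref{sec:loci} constructs the models and proves items (1)--(3) of Theorem \ref{ThmA}.
\item Section \ref{sec:stable} proves item (4).
\item Section \ref{sec:duality} proves Theorem \ref{ThmB}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbf{C}$. Curves are irreducible, and divisors have real coefficients unless otherwise stated. Numerical and $\R$-linear equivalence agree on $X$, and we use the same symbol for a divisor and for its class in $N^1:=N^1(X)_\R$. A \emph{contraction} is a surjective morphism with connected fibers onto a normal projective variety.

\subsection{The BBF form and birational models}
We refer to \cite{Huy99} and \cite[Section 4]{Bou} for the following standard facts. The form $q$ is rational and non-degenerate on $N^1$. There is a constant $c_X>0$ such that
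\begin{equation}\label{eq:fujiki}
\alpha^{2n-1}\cdot\beta=c_X\,q(\alpha)^{n-1}q(\alpha,\beta)\qquad\text{for all }\alpha,\beta\in N^1.
\end{equation}
If $E\neq F$ are prime divisors and $A$ is ample, then $q(E,F)\geq0$ and $q(A,E)>0$. The closed movable cone $\overline{\Mov(X)}$ is contained in the pseudo-effective cone $\overline{\Eff(X)}$, and the two are dual with respect to $q$. We call the elements of $\overline{\Mov(X)}$ \emph{movable}.

A model $f\colon X\dashrightarrow X'$ is an isomorphism in codimension one. It identifies the effective cones, and the second cohomology groups with their BBF forms. We scale the symplectic form of $X'$ so that it pulls back to $\sigma$. Since $\sigma$ is non-degenerate, $f$ is \'etale on $U_f:=X\setminus\Ind(f)$. Being birational, \emph{$f$ is an open immersion on $U_f$}. Preimages under $f$ are taken in $U_f$.

\begin{Thm}[{\cite[Proposition 4.2]{Huy03}}]\label{thm:huy}
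Let $\alpha\in H^{1,1}(X,\R)$ lie in the closure of the positive cone, and assume $q(\alpha,E)\geq0$ for all prime divisors $E$. Then $\alpha$ is a limit of classes, each of which is K\"ahler on some compact HK manifold bimeromorphic to $X$.
\end{Thm}

We use the algebraic form of this statement (cf.\ \cite{HT}).

\begin{Cor}\label{cor:dense}
Every movable class $L$ is a limit of classes, each of which is ample on some model.
\end{Cor}
\begin{proof}
Since $L$ is movable and pseudo-effective, $q(L)\geq0$ and $q(L,A)\geq0$ for ample $A$. So Theorem \ref{thm:huy} applies to $L$. Let $\omega$ be a K\"ahler class on an HK manifold $X'$ bimeromorphic to $X$. Then $X'$ is K\"ahler and Moishezon, hence projective. It suffices to show that the $q$-orthogonal projection $\omega_0$ of $\omega$ to $N^1$ is ample on $X'$. The class of a curve $C\subset X'$ is $q$-dual to a rational $(1,1)$-class, so $\omega_0\cdot C=\omega\cdot C$. If $H$ is a small ample class on $X'$, then $\omega-H$ is K\"ahler. Thus $\omega_0-H$ is nef and $\omega_0$ is ample.
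\end{proof}

\subsection{Asymptotic base loci}
The locus $\B(D)$ is the intersection of the supports of the effective divisors equivalent to $D$. One sets $\B_+(D)=\bigcap_A\B(D-A)$ and $\B_-(D)=\bigcup_A\B(D+A)$, where $A$ runs over the ample $\R$-divisors. The class $D$ is big if and only if $\B_+(D)\neq X$, and ample if and only if $\B_+(D)=\emptyset$ (cf.\ \cite{ELMNP06}).

\begin{Def}
For $x\in X$, let $\Eff_x=\Eff_x(X)\subset N^1$ be the convex cone spanned by the prime divisors that do not contain $x$. We write $\Eff_x^\circ$ for its interior and $\overline{\Eff}_x$ for its closure.
\end{Def}

The cone $\Eff_x$ contains the open cone $\Amp(X)$. Hence $\Eff_x^\circ=\Eff_x+\Amp(X)$, and $D\in\overline{\Eff}_x$ if and only if $D+\Amp(X)\subset\Eff_x$. The definitions of the base loci therefore read
\begin{equation}\label{eq:dictionary}
\begin{aligned}
x\notin\B_+(D)&\iff D\in\Eff_x^\circ,\\
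x\notin\B(D)&\iff D\in\Eff_x,\\
x\notin\B_-(D)&\iff D\in\overline{\Eff}_x.
\end{aligned}
\end{equation}
We use this dictionary throughout.

\begin{Lem}\label{lem:perturb}
Let $D\in N^1$ and let $A$ be ample.
\begin{enumerate}
\item We have $\B_+(D-\eps A)=\B_+(D)$ for all small $\eps>0$.
\item A Zariski closed set lies in $\B_-(D)$ if and only if it lies in $\B_+(D+\eps A)$ for some, hence for all sufficiently small, $\eps>0$.
\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{eq:dictionary}, the closed sets $\B_+(D+tA)$ decrease as $t$ grows, their intersection over $t<0$ is $\B_+(D)$, and their union over $t>0$ is $\B_-(D)$. Item (1) follows by noetherianity. Item (2) follows because an irreducible complex variety is not a countable union of proper closed subsets.
\end{proof}

\begin{Lem}\label{lem:models}
Let $f\colon X\dashrightarrow X'$ be a model, possibly the identity, and let $x\in U_f$.
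\begin{enumerate}
\item We have $\Eff_x(X)=\Eff_{f(x)}(X')$. So on $U_f$ the three base loci may be computed on $X'$.
\item If $C'\subset X'$ is a curve through $f(x)$, the linear form $M\mapsto M\cdot C'$ is non-negative on $\overline{\Eff}_x$ and positive on $\Eff_x^\circ$. The same holds for $M\mapsto q(M,E)$, if $E$ is a prime divisor through $x$.
\item If $H$ is ample on $X'$, its augmented base locus on $X$ is $\Ind(f)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The map $f$ gives a bijection on prime divisors and is an isomorphism near $x$.

(2) Both forms are non-zero, and non-negative on the generators of $\Eff_x$. A non-zero linear form which is non-negative on a cone is positive on its interior.

(3) By (1), $\B_+(H)\subset\Ind(f)$. Conversely, let $y\notin\B_+(H)$. Then $\Eff_y$ meets the open cone $\Amp(X')$. So there is an effective integral divisor $G$ on $X$ which misses $y$ and is very ample on $X'$. The linear system $|G|$ defines $f$ and is free at $y$, whence $y\in U_f$.
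\end{proof}

\subsection{Divisorial Zariski decomposition}

\begin{Thm}[{\cite[Theorem 4.8]{Bou}}]
A pseudo-effective class $D$ has a unique decomposition $D=P(D)+N(D)$ such that $P(D)$ is movable, $N(D)$ is effective, and the components of $N(D)$ are $q$-orthogonal to $P(D)$ and have negative definite Gram matrix.
\end{Thm}

\subsection{Extremal rays and rational curves}
Since $K_X=0$, the basic theorems of Mori theory take the following form. They also apply to every model.

\begin{Thm}\label{thm:mori}
Let $\Delta$ be an effective $\Q$-divisor such that $(X,\Delta)$ is klt.
\begin{enumerate}
\item \textup{(\cite[Theorem 3.7]{KM})} Every $\Delta$-negative extremal ray of $\overline{\NE(X)}$ is spanned by a curve $C$ with $\Delta\cdot C\geq-4n$.
\item \textup{(\cite[Theorem 3.3]{KM}; \cite[Section 17]{Fuj} for real coefficients)} If $L$ is nef and $L-\Delta$ is ample, then $L=\pi^*H$ for a contraction $\pi\colon X\to Y$ and an ample $\R$-divisor $H$ on $Y$.
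\item \textup{(\cite[Theorem 1]{Kaw})} If $\pi\colon X\to Y$ is a birational contraction and $-\Delta$ is $\pi$-ample, then the exceptional locus $\Exc(\pi)$ is a union of rational curves contracted by $\pi$.
\end{enumerate}
\end{Thm}

In (3), Kawamata gives a covering family of each component of $\Exc(\pi)$. Every point is then reached, because rational curves specialize to unions of rational curves. The next three facts are used only in Proposition \ref{prop:coiso}.

\begin{Thm}\label{thm:curves}
Let $h\colon\PP^1\to X$ be non-constant, and let $W$ be a smooth projective variety.
\begin{enumerate}
\item \textup{(\cite{Ran}; see also \cite[Theorem 4.1]{AV})} Every component of $\Hom(\PP^1,X)$ through $h$ has dimension at least $2n+1$.
\item \textup{(Bend-and-break, \cite[Proposition 3.2]{Deb})} If $h$ moves in a two-dimensional family of maps with $h(0)\neq h(\infty)$ fixed, then $h_*[\PP^1]$ is numerically equivalent to a reducible or non-reduced effective cycle of rational curves passing through $h(0)$.
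\item \textup{(MRC fibration, \cite[IV.5]{Kol})} There is a dominant, almost holomorphic map $\phi\colon W\dashrightarrow B$, with $B$ smooth projective and with rationally connected general fibers, such that a very general fiber contains every rational curve that meets it.
\end{enumerate}
\end{Thm}

Recall that in (3) every holomorphic $2$-form on $W$ is pulled back from $B$. Indeed, the general fibers carry no holomorphic forms of positive degree (\cite[IV.3.8]{Kol}), so the form descends to a dense open subset of $B$. It extends to $B$, as one sees by taking its trace from a desingularized multisection.

\section{Description of the Asymptotic Base Loci}\label{sec:loci}

In this section we prove the first three items of Theorem \ref{ThmA}. We begin by reducing to movable classes.

\begin{Lem}\label{lem:zariski}
Let $D$ be big, let $N_1,\dots,N_m$ be the components of $N(D)$, and let $p$ be the $q$-orthogonal projection of $N^1$ onto $\langle N_1,\dots,N_m\rangle^\perp$. Thus $p$ is defined over $\Q$ and $p(D)=P(D)$.
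\begin{enumerate}
\item If $x\notin\Supp\,N(D)$, then $p$ maps each of $\Eff_x^\circ$, $\Eff_x$, $\overline{\Eff}_x$ into itself.
\item We have $\B_+(D)=\B_+(P(D))$, so that $P(D)$ is big. Moreover,
\[
\B(D)=\B(P(D))\cup\Supp\,N(D),\qquad\B_-(D)=\B_-(P(D))\cup\Supp\,N(D).
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Write $p(M)=M+\sum_i\ell_i(M)N_i$, with linear forms $\ell_i$. As on a surface, if $q(M,N_j)\geq0$ for all $j$, then $\ell_i(M)\geq0$ for all $i$. To see this, write $\sum_i\ell_i(M)N_i=F_+-F_-$ with $F_\pm$ effective and without common components. Then $0=q(p(M),F_-)\geq-q(F_-)$, so $F_-=0$. This applies when $M$ is ample, or is a prime divisor other than the $N_j$. Also $p(N_j)=0$.

Suppose that $x\notin\Supp\,N(D)$. All the $N_i$ lie in $\Eff_x$, so $p(\Eff_x)\subset\Eff_x$ and $p(\Amp(X))\subset\Amp(X)+\Eff_x$. This proves (1). Since $P(D)=p(D)$ and $D=P(D)+N(D)$, each of the three cones contains $D$ if and only if it contains $P(D)$. So (2) holds at $x$.

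Suppose now that $x\in N_i$. The form $\ell_i$ is non-negative on all prime divisors other than $N_i$, hence on $\overline{\Eff}_x$. But $\ell_i(D)<0$, so $x\in\B_-(D)\subset\B(D)\subset\B_+(D)$. Finally, $q(P(D),N_i)=0$ gives $x\in\B_+(P(D))$, by Lemma \ref{lem:models}(2).
\end{proof}

The case of a nef class is well known (cf.\ \cite{BBP}).

\begin{Lem}\label{lem:nef}
Let $L$ be big and nef. Then $L=\pi^*H$, with $\pi\colon X\to Y$ a birational contraction and $H$ ample. We have $\B(L)=\emptyset$ and $\B_+(L)=\Exc(\pi)$, and the latter is a union of rational curves contracted by $\pi$.
\end{Lem}
\begin{proof}
Write $L=A+E$ with $A$ ample and $E$ an effective $\Q$-divisor, and put $\Delta=\eps E$ for a small rational $\eps>0$. Then $(X,\Delta)$ is klt and $L-\Delta=(1-\eps)L+\eps A$ is ample. Theorem \ref{thm:mori}(2) gives $\pi$ and $H$. Thus $\B(L)=\emptyset$, and $\pi$ is birational because $L$ is big. Since $-\Delta$ is $\pi$-ample, $\Exc(\pi)$ is a union of contracted rational curves. They have $L$-degree zero, so they lie in $\B_+(L)$ by Lemma \ref{lem:models}(2).

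Let $x\notin\Exc(\pi)$, and take ample Cartier divisors $A_0$ on $X$ and $H_0$ on $Y$. For $m\gg0$ the sheaf $\pi_*\mathcal{O}_X(-A_0)\otimes\mathcal{O}_Y(mH_0)$ is globally generated, so $m\pi^*H_0-A_0\in\Eff_x$. Hence $\pi^*H_0\in\Eff_x^\circ$. Taking $\delta>0$ small, we get $L=\delta\pi^*H_0+\pi^*(H-\delta H_0)\in\Eff_x^\circ$.
\end{proof}

The following proposition takes the place of the minimal model program.

\begin{Prop}\label{prop:nefmodel}
Let $L$ be big and movable. There are an ample class $A$ on $X$ and a model $f\colon X\dashrightarrow X'$ such that $L$ is nef and $L+A$ is ample on $X'$.
\end{Prop}
\begin{proof}
As $L$ is interior to the effective cone, we can write $L=\sum_{i=1}^ra_iE_i$, where $a_i>0$ and the $E_i$ are prime divisors whose classes span $N^1$. After rescaling $L$, we may assume that $(X,\sum_i2a_iE_i)$ is klt. Consider
\[
\Gamma=\{\gamma\in N_1(X)_\R\mid L\cdot\gamma<0,\ \text{and } E_i\cdot\gamma\in\Z,\ a_iE_i\cdot\gamma\geq-8n\ \text{ for all } i\}.
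\]
For $\gamma\in\Gamma$ the integers $E_i\cdot\gamma$ are bounded below, and also above because $\sum_ia_iE_i\cdot\gamma<0$. They determine $\gamma$, so \emph{$\Gamma$ is finite}. Therefore the classes
\[
\Delta=\sum_ib_iE_i,\qquad\text{with }\ a_i/2<b_i<2a_i\ \text{ and }\ \Delta\cdot\gamma<0\ \text{ for all }\gamma\in\Gamma,
\]
form an open neighborhood of $L$. It meets $L+\Amp(X)$ in a non-empty open set of movable classes. By Corollary \ref{cor:dense}, some $\Delta=L+A$ in this open set is ample on a model $X'$. All the conditions are open, so we can take the $b_i$ rational.

Put $\Delta'=\sum_ib_iE_i'$, and let $\mu\colon W\to X$ and $\mu'\colon W\to X'$ be a common log resolution. The divisor $\mu'^*\Delta'-\mu^*\Delta$ is $\mu$-exceptional and $\mu$-nef. So $\mu'^*\Delta'\leq\mu^*\Delta$, by the negativity lemma \cite[Lemma 3.39]{KM}. Moreover $K_{W/X}=K_{W/X'}$, both being the divisor of $\mu^*\sigma^n$. As $(X,\Delta)$ is klt, so is $(X',\Delta')$, and so is each $(X',b_iE_i')$.

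Suppose that $L$ is not nef on $X'$. Then $L$ is negative on some extremal ray $R$ of $\overline{\NE(X')}$, and so is at least one $E_i'$. For each such $i$, Theorem \ref{thm:mori}(1) gives a curve $C_i$ spanning $R$ with $b_iE_i'\cdot C_i\geq-4n$. The classes of these curves are proportional. Let $C$ be the one of least degree. Then $b_iE_i'\cdot C\geq-4n$, and hence $a_iE_i'\cdot C\geq-8n$, for all $i=1,\dots,r$. Thus the class of $C$, seen as a linear form on $N^1$, belongs to $\Gamma$. This gives $\Delta'\cdot C<0$, which is absurd because $\Delta'$ is ample.
\end{proof}

\begin{Cor}\label{cor:loci}
With $L$, $A$ and $f$ as above, let $\pi\colon X'\to Y$ be the contraction given by $L$. Then, on $X$,
\[
\B_-(L)=\B(L)=\B_+(L+A)=\Ind(f),\qquad\B_+(L)=\Ind(f)\cup f^{-1}(\Exc(\pi)).
\]
\end{Cor}
\begin{proof}
By Lemma \ref{lem:models}(3), $\Ind(f)=\B_+(L+A)\subset\B_-(L)\subset\B(L)\subset\B_+(L)$. On $U_f$ the loci can be computed on $X'$, where Lemma \ref{lem:nef} applies.
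\end{proof}

To reach the subvarieties lying in $\Ind(f)$, we move $L$ towards the ample cone.

\begin{Prop}\label{prop:threshold}
Let $L$ be big and movable, and let $V\subset\B_+(L)$ be an irreducible closed subset, possibly a point. There are a model $f\colon X\dashrightarrow X'$ and a contraction $\pi\colon X'\to Y$, given by a big and nef class, such that
\begin{equation}\label{eq:sandwich}
\emptyset\neq V\cap U_f\subset f^{-1}(\Exc(\pi))\subset\B_+(L)
\end{equation}
and the following hold.
\begin{enumerate}
\item If $V\not\subset\B_-(L)$, then $L$ is nef on $X'$, and $L\cdot C'=0$ for every curve $C'$ contracted by $\pi$.
\item If $V\subset\B_-(L)$, then $L\cdot C'<0$ for every contracted curve $C'$ that meets $f(U_f)$.
\item If $V$ is a component of $\B_+(L)$, then $V'$ is a component of $\Exc(\pi)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Fix an ample class $A$ on $X$. The set of $t\geq0$ with $V\subset\B_+(L+tA)$ is non-empty and bounded, and it is closed by \eqref{eq:dictionary}. Let $t$ be its maximum, and put $M=L+tA$. By Lemma \ref{lem:perturb}(2), we have $V\not\subset\B_-(M)$, and $t>0$ if and only if $V\subset\B_-(L)$.

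Apply Corollary \ref{cor:loci} to the big and movable class $M$. Since $V\subset\B_+(M)\subset\B_+(L)$, the resulting $f$ and $\pi$ satisfy \eqref{eq:sandwich}, which implies (3). If $t=0$, then $M=L$ and (1) holds. If $t>0$ and $C'$ is as in (2), then $M\cdot C'=0$, and $A\cdot C'>0$ by Lemma \ref{lem:models}(2). Hence $L\cdot C'=-tA\cdot C'<0$.
\end{proof}

\subsection{Coisotropy of the components}

\begin{Def}[{\cite[Definition 0.5]{Voi}}]
A subvariety $V\subset X$ of codimension $c$ is \emph{algebraically coisotropic} if $\sigma|_V$ has rank $2n-2c$ at all smooth points, and $\sigma|_V=\phi^*\sigma_B$ for a dominant rational map $\phi\colon V\dashrightarrow B$, with $\dim B=2n-2c$, and a holomorphic $2$-form $\sigma_B$ on $B$.
\end{Def}

\begin{Rem}\label{rem:coiso}
It is enough to find $\phi$ and $\sigma_B$ with $\sigma|_V=\phi^*\sigma_B$ and $\dim B\leq2n-2c$. Indeed, the rank of $\sigma|_V$ is then at most $\dim B$ at general points, hence at all smooth points, while a symplectic form has rank at least $2n-2c$ on any subspace of codimension $c$. This criterion involves only a dense open subset of $V$. So if $f$ is a model and $V\not\subset\Ind(f)$, then $V$ is algebraically coisotropic as soon as $V'$ is.
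\end{Rem}

\begin{Prop}\label{prop:coiso}
Let $\pi\colon X\to Y$ be as in Lemma \ref{lem:nef}, and let $V$ be a component of $\Exc(\pi)$. Then $V$ is swept out by a family of contracted rational curves, and is algebraically coisotropic.
\end{Prop}
\begin{proof}
Let $c$ be the codimension of $V$. Consider the countably many components of $\Hom(\PP^1,X)$ that parametrize non-constant maps contracted by $\pi$. The closure of the locus swept out by such a component is irreducible and lies in $\Exc(\pi)$. So either it equals $V$, and we call the component \emph{dominant}, or it does not contain $V$. By Lemma \ref{lem:nef}, dominant components exist. Choose one, $\mathcal{H}$, of least degree with respect to an ample divisor.

Let $x\in V$ be very general. No curve of a non-dominant component passes through $x$. Hence no contracted rational curve through $x$ has smaller degree than those of $\mathcal{H}$. As $\mathcal{H}$ is stable under reparametrization, there is $h\in\mathcal{H}$ with $h(0)=x\neq h(\infty)$. Let $T$ be a component through $h$ of $\{g\in\mathcal{H}\mid g(0)=x\}$. By Theorem \ref{thm:curves}(1),
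\[
\dim T\geq(2n+1)-(2n-c)=c+1.
\]
The fiber through $h$ of the map $T\to V$, $g\mapsto g(\infty)$, has dimension at most $1$ at $h$. Otherwise, bend-and-break would give a rational curve of smaller degree through $x$, and this curve would be contracted, being part of an effective cycle numerically equivalent to $h_*[\PP^1]$. Thus the rational curves of $V$ through $x$ sweep out a set of dimension at least $c$.

Let $W\to V$ be a resolution which is an isomorphism over the smooth locus, and let $\phi\colon W\dashrightarrow B$ be its MRC fibration. The curves through $x$ lift to $W$ and lie in the fiber of $\phi$ through $x$. Therefore $\dim B\leq(2n-c)-c$. The pull-back of $\sigma$ to $W$ comes from $B$, and we conclude by Remark \ref{rem:coiso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}, items (1), (2), (3)]
Put $P=P(D)$ and $N=N(D)$. Apply Corollary \ref{cor:loci} to $P$, obtaining $A$, $f$ and $\pi$. Together with Lemma \ref{lem:zariski}, it gives
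\begin{equation}\label{eq:summary}
\B_+(D)=\B_+(P),\qquad\B_-(D)=\B(D)=\B_+(P+A)\cup\Supp\,N,
\end{equation}
where $\B_+(P+A)=\B_-(P)=\Ind(f)$ has codimension at least two.

\emph{Divisorial components.} By \eqref{eq:summary}, those of $\B_-(D)$ are the components of $N$, and all other components of $\B_-(D)$ lie in $\B_-(P)$. Let $E$ be a prime divisor. If $q(P,E)=0$, then $E\subset\B_+(P)$ by Lemma \ref{lem:models}(2). In this case $q(E)<0$, for otherwise $q(-,E)$ would be non-negative on the effective cone, hence positive on the big class $P$. Conversely, if $E\subset\B_+(P)$, then $E'\subset\Exc(\pi)$. So on $X'$ we have $P^{2n-1}\cdot E'=0$ and $P^{2n}>0$, and \eqref{eq:fujiki} gives $q(P,E)=0$.

\emph{Coisotropy.} By the above, a component $V$ of any of the three loci is a component of $\B_+(L)$, with $L=P$ or $L=P+A$. By Proposition \ref{prop:threshold}(3), its strict transform on a suitable model is a component of an exceptional locus. Proposition \ref{prop:coiso} and Remark \ref{rem:coiso} show that $V$ is algebraically coisotropic. Its codimension $c$ satisfies $2n-2c\geq0$, so $\dim V\geq n$.

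\emph{Rational curves.} Let $x$ be any point of $\B_+(P)$, and now let $f$ and $\pi$ be given by Proposition \ref{prop:threshold} for $L=P$ and $V=\{x\}$. By Lemma \ref{lem:nef}, a rational curve $C'$ contracted by $\pi$ passes through $f(x)$. It is the strict transform of a rational curve $C$ through $x$, which is thus contractible on $X'$. We have $P\cdot C'\leq0$, and $C\subset\B_+(P)$ by \eqref{eq:sandwich}. If $x\in\B_-(P)$, then $P\cdot C'<0$. In that case Lemma \ref{lem:models}(2) shows that $C\cap U_f$, and hence $C$, lies in the closed set $\B_-(P)$. So the required curves pass through every point of the components in question and stay in the corresponding base locus. If $x$ lies on only one component of that locus, then $C$ is contained in this component.
\end{proof}

\section{Unstable Classes and Destabilizing Numbers}\label{sec:stable}

By \eqref{eq:dictionary}, a big class is unstable exactly when it lies on the boundary of some cone $\Eff_x$. A rational curve through $x$ will provide a rational supporting hyperplane there.

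\begin{proof}[Proof of Theorem \ref{ThmA}, item (4)]
Put $P=P(D)$. If $P$ is unstable, choose $x\in\B_+(P)\setminus\B_-(P)$. Proposition \ref{prop:threshold}(1), applied to $V=\{x\}$, and Lemma \ref{lem:nef} give a model defined at $x$ on which $P$ is nef, and a contractible rational curve $C\subset\B_+(P)$ through $x$ with $P\cdot C'=0$. Conversely, given $f$ and $C$ as in the statement, choose $x\in C\cap U_f$. By Lemma \ref{lem:models}, we have $P\in\Nef(X')\subset\overline{\Eff}_x$ and $P\notin\Eff_x^\circ$. So $P$ is unstable.

Now let $\lambda$ be a destabilizing number for the integral divisors $D$ and $A$, with $D_\lambda:=D-\lambda A$ big. The set $\B_-(D_\lambda)$ is closed by item (1). Hence Lemma \ref{lem:perturb} gives
\[
\B_-(D_\lambda)=\B_+(D-\alpha A)\subsetneq\B_+(D-\beta A)=\B_+(D_\lambda)
\]
for rational $\alpha<\lambda<\beta$ close to $\lambda$. Choose $x\in\B_+(D_\lambda)\setminus\B_-(D_\lambda)$, and let $p$ be the projection attached to $D_\lambda$ in Lemma \ref{lem:zariski}. By that lemma, $x\notin\Supp\,N(D_\lambda)$ and $x\in\B_+(P(D_\lambda))\setminus\B_-(P(D_\lambda))$. As above, there are a model $f$ defined at $x$ and a curve $C'$ through $f(x)$ such that
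\[
0=P(D_\lambda)\cdot C'=p(D)\cdot C'-\lambda\,p(A)\cdot C'.
\]
The classes $p(D)$ and $p(A)$ are rational. By Lemma \ref{lem:zariski}(1) we have $p(A)\in\Eff_x^\circ$, so $p(A)\cdot C'>0$. Therefore $\lambda\in\Q$.
\end{proof}

\begin{Ex}\label{ex:irrational}
Take a K3 surface whose Picard lattice has an orthogonal basis $e_1,e_2$, with $e_1^2=4$, $e_2^2=-8$ and $e_1$ in the positive cone. There are no $(-2)$-classes, so the ample, big and positive cones coincide. For $D=2e_1+e_2$ and $A=e_1$, the locus $\B_+(D-tA)$ jumps from the empty set to the whole surface at $t=2-\sqrt2$. So rationality can fail on the boundary of the big cone.
\end{Ex}

\section{The Duals of the Cones of $k$-Ample Divisors}\label{sec:duality}

We turn to Theorem \ref{ThmB}. A curve on a model defines a linear form on $N^1$, that is, a class in $N_1(X)_\R$.

\begin{Def}\label{def:bmob}
The cone $\bMob_k(X)\subset N_1(X)_\R$ is the closed convex cone spanned by the curves, on all models $f\colon X\dashrightarrow X'$, that move in a family sweeping out $V'$ for some subvariety $V\not\subset\Ind(f)$ of $X$ with $\dim V\geq k$.
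\end{Def}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $D\in\Amp_k(X)$, and take a family of curves sweeping out $V'$ as in the definition. A general point $x\in V$ lies in $U_f\setminus\B_+(D)$, and a member $C'$ of the family passes through $f(x)$. Then $D\cdot C'>0$ by Lemma \ref{lem:models}(2). This proves $\overline{\Amp_k(X)}\subset\bMob_k(X)^\vee$.

Conversely, let $D\in\bMob_k(X)^\vee$. If $H$ is very ample on a model $X'$, the complete intersection curves of class $H^{2n-1}$ sweep out $X'$. So $q(D,H)\geq0$ by \eqref{eq:fujiki}. By Corollary \ref{cor:dense}, $q(D,-)$ is non-negative on $\overline{\Mov(X)}$, and hence $D$ is pseudo-effective. This settles the case $k=2n$, since $\Amp_{2n}(X)$ is the big cone.

Assume $k<2n$. Every $M\in\Amp_k(X)$ is then movable: each prime divisor $E$ has a point outside $\B_+(M)$, so $q(M,E)>0$ by Lemma \ref{lem:models}(2). Suppose that $D\notin\overline{\Amp_k(X)}$. Fix an ample class $A$ and put
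\[
t=\inf\{s\geq0\mid D+sA\in\Amp_k(X)\}>0,\qquad L=D+tA.
\]
The class $L$ is big, and it is movable because it lies in $\overline{\Amp_k(X)}$. By Lemma \ref{lem:perturb}(1), $L\notin\Amp_k(X)$, so $\B_+(L)$ has a component $V$ of dimension at least $k$. Propositions \ref{prop:threshold} and \ref{prop:coiso} give a model $f$ on which $V'$ is swept out by a family of contracted curves. A general member $C'$ meets $f(U_f)$, so $L\cdot C'\leq0$ and $A\cdot C'>0$. Then $D\cdot C'<0$, although $C'\in\bMob_k(X)$. This contradiction proves the duality.

Finally, a non-empty augmented base locus has dimension at least $n$: either it is $X$, or Theorem \ref{ThmA}(1) applies. So $\Amp_k(X)=\Amp(X)$ for $k\leq n$, and the last assertion follows from Kleiman's criterion.
\end{proof}

\end{document}
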